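\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{geometry}
\title{Origami Embeddings of Polyhedra in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\R{\mathbf{R}}
\def\aff{\operatorname{aff}}
\def\dist{\operatorname{dist}}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $n$-dimensional Euclidean polyhedron which embeds
piecewise linearly in $\R^d$, with $d>n$, has a piecewise affine isometric
embedding in $\R^{d+1}$. Thus every polyhedral $n$-sphere or $n$-torus,
whatever its metric, can be folded in $\R^{n+2}$. We also get such
embeddings of all $n$-dimensional Euclidean polyhedra in $\R^{2n+1}$, and
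of all closed orientable polyhedral $3$-manifolds in $\R^5$. These last two
dimensions are sharp. The previous general bound was $3n$.
\end{abstract}

\section{Introduction}

\subsection{The Main Result}

A {\it Euclidean polyhedron\/} is a finite simplicial complex $P$ whose
simplices carry Euclidean metrics that agree on common faces. We write $g$
for the metric and $n\ge1$ for the dimension. An {\it origami embedding\/}
of $P$ is an embedding in Euclidean space which is an affine isometry on
each simplex of some subdivision. The origami tori of [{\bf DLST}] are the
origami embeddings of flat $2$-tori in $\R^3$. We abbreviate piecewise
linear to PL, and call a PL map an {\it immersion\/} if it is locally
injective.

\begin{theorem}[Origami Embedding]
\label{main}
Let $P$ be an $n$-dimensional Euclidean polyhedron and let $d>n$. Suppose
there is a PL embedding $(G,h):P\to\R^d\times\R$ such that $G$ is an
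immersion. Then $P$ has an origami embedding in $\R^{d+1}$. If $G$ does not
increase lengths, the origami embedding can be taken arbitrarily close to
$(G,0)$ in the uniform metric.
\end{theorem}

The hypothesis for existence is purely topological. It places no condition
on the metric, or on the singular set of $P$.

\begin{corollary}
\label{cor}
Let $P$ be an $n$-dimensional Euclidean polyhedron.
\begin{enumerate}
\item If $P$ has a PL embedding in $\R^d$, with $d>n$, then it has an
origami embedding in $\R^{d+1}$. In particular, every polyhedral metric on
the standard PL $n$-sphere or $n$-torus is realized in $\R^{n+2}$.
\item In all cases, $P$ has an origami embedding in $\R^{2n+1}$.
\item If $P$ is a closed orientable $3$-manifold, then it has an origami
embedding in $\R^5$.
\end{enumerate}
The dimensions in Statements 2 and 3 cannot be lowered.
\end{corollary}

So origami costs at most one dimension more than topology does, once the
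codimension is positive. We do not prove that this one dimension can always
be saved. In particular, we leave open whether every polyhedral $n$-sphere
has an origami embedding in $\R^{n+1}$ when $n\ge3$. See
Remark~\ref{rem:last}.

\subsection{History and Context}

The Origami Embedding Theorem is a polyhedral counterpart of Nash's $C^1$
embedding theorem, which also needs two normal directions. Here is the
earlier work.

\medskip\noindent
$\bullet$ In 1954, J. Nash [{\bf N}] constructs $C^1$ isometric embeddings
of Riemannian manifolds in codimension at least $2$. In 1955, N. Kuiper
[{\bf Ku}] reaches codimension $1$.

\medskip\noindent
$\bullet$ In 1958, V. Zalgaller [{\bf Z}] folds Euclidean polyhedra of
dimension $n\le4$ into $\R^n$. S. Krat [{\bf Kr}] and A. Akopyan [{\bf A}]
later treat all dimensions and prove approximation theorems. These maps are
piecewise isometric, but far from injective.

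\medskip\noindent
$\bullet$ In 1960 and 1995, Y. Burago and V. Zalgaller [{\bf BZ1}],
[{\bf BZ2}] prove that every orientable polyhedral surface has an origami
embedding in $\R^3$. E. Saucan [{\bf Sa}] points out that their
construction does not carry over directly to higher dimensions.

\medskip\noindent
$\bullet$ In 1981, U. Brehm [{\bf Br}] extends any distance non-increasing
map on a finite set to a piecewise isometry. See also [{\bf AT}].

\medskip\noindent
$\bullet$ In 2012, B. Minemyer [{\bf M}] finds origami embeddings of all
$n$-dimensional Euclidean polyhedra in $\R^{3n}$. He also reaches
$\R^{2n+1}$, but with isometric embeddings that need not be PL. As far as
we know, $3n$ has remained the best general bound for origami embeddings.

\medskip\noindent
$\bullet$ F. Lazarus and F. Tallerie [{\bf LT}] find one triangulation that
realizes all flat $2$-tori. In 2026, P. Doyle, F. Lander, R. Schwartz and
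S. Trettel [{\bf DLST}], building on [{\bf DS}], find one with $8$ vertices.

\medskip
We borrow several ideas. The plan of first finding an almost isometric map
by Nash's method, and then making it exact, is that of [{\bf BZ2}]; see also
[{\bf CM}]. The corrugations in \S\ref{sec:model} are those of Nash and
Kuiper. The coning operation in \S\ref{sec:null} is Brehm's. From
[{\bf DLST}] we take the idea of lifting a model vertically and correcting
it horizontally. Our heights have order $\epsilon$ and our corrections have
order $\epsilon^2$, which is the von K\'arm\'an scaling of plate theory.

\subsection{Proof Strategy and Organization}

In [{\bf DLST}] the correction comes from the implicit function theorem,
applied to one fixed triangulation. We cannot argue this way, because our
models have thinner and thinner simplices as they become more accurate. We
need a correction whose tolerance does not depend on the triangulation at
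all. In \S\ref{sec:produce} we state this precisely and reduce the main
theorem to two results. We prove these in three steps.

\medskip\noindent{\bf Step 1:} We build an almost isometric PL model of $P$
in $\R^d$, one face at a time. We do this in \S\ref{sec:model}.

\medskip\noindent{\bf Step 2:} We express exactness by a quadratic form,
and show how to insert one exact crease pattern into another. We do this in
\S\ref{sec:null}.

\medskip\noindent{\bf Step 3:} We cover the model by small patches, insert
a pattern over each, and check that all slopes stay bounded in terms of $n$
alone. We do this in \S\ref{sec:lift}.

\medskip
No step relies on a computer calculation.

\section{Producing Origami Embeddings}
\label{sec:produce}

\subsection{The Model and the Lift}

We write $G^*$ for the quadratic form $v\mapsto|dG(v)|^2$. A {\it star\/}
is the closed star of a vertex.

\begin{theorem}[Approximation]
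\label{approx}
Let $d>n$. Let $G:P\to\R^d$ be a PL map which is injective on each star and
satisfies $G^*\le g$. For each $\eta>0$ there is a PL map $G_1$, within
$\eta$ of $G$ and injective on each of the same stars, such that
$(1-\eta)g\le G_1^*\le(1+\eta)g$.
\end{theorem}

\begin{theorem}[Lifting]
\label{lift}
For each $n$ there is an $\epsilon_n>0$ with the following property. Let
$X$ be a Euclidean polyhedron of dimension at most $n$, with norm
$|\cdot|$. Let $D$ be a quadratic form on each simplex, agreeing on common
faces, with $|v|^2\le D(v)\le2|v|^2$. Let $w_0$ be a PL function with
$|dw_0|\le1/2$, and let $0<\epsilon\le\epsilon_n$. Then there are a PL
homeomorphism $F:X\to X$ preserving each simplex, and a PL function $w$,
such that
\[
|dF(v)|^2+\epsilon^2\,dw(v)^2=|v|^2+\epsilon^2D(v).
\]
We may take $(F,w)$ arbitrarily close to $({\rm id},w_0)$ in the uniform
metric.
\end{theorem}

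\subsection{Deducing the Main Results}

{\bf Proof of Theorem \ref{main}:} Scale $G$ if necessary so that
$G^*\le g$, and scale $h$ so that $|dh|\le1/4$. Subdivide $P$ so that $G$
is injective on each star. By compactness there is a $b>0$ such that any
two points lying in no common star have their $G$-values or their
$h$-values at least $b$ apart.

Choose a small $\epsilon\le\epsilon_n$, and apply Theorem~\ref{approx} with
$\eta$ much smaller than $\epsilon^2$. Put
$G_2=G_1/\sqrt{1+3\epsilon^2/2}$. Let $X$ be a subdivision of $P$ on which
$G_2$ is affine, with the metric $G_2^*$. Then
$g=|\cdot|^2+\epsilon^2D$, where $D$ is as in Theorem~\ref{lift}. Apply
that theorem with $w_0=h$. The map $(G_2\circ F,\epsilon w)$ is PL,
piecewise isometric for $g$, and close to $(G,0)$.

Suppose that two distinct points have the same image. They lie in no common
star, because $G_2\circ F$ is injective on stars. Their $G$-values are less
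than $b$ apart, so their $h$-values are at least $b$ apart. But then their
$w$-values differ, a contradiction.
\endproof

\noindent{\bf Proof of Corollary \ref{cor}:} For Statement 1, take $h=0$.

For Statement 2, put the vertices in general position in $\R^{2n}\times\R$.
This embeds $P$. Two simplices with a common vertex have at most $2n+1$
vertices between them, so the projection to $\R^{2n}$ is an immersion. By
the van Kampen--Flores theorem [{\bf Ma}], some $n$-complexes do not embed
in $\R^{2n}$.

For Statement 3, give $P$ a compatible smooth structure. It embeds smoothly
in $\R^5$ by [{\bf Hi}]. The normal bundle is an oriented plane bundle with
zero Euler class, so there is a nowhere zero normal field. The Compression
Theorem [{\bf RS}] says that a closed submanifold of $\R^d\times\R$ of
dimension less than $d$, with such a field, is isotopic to one whose
projection to $\R^d$ is an immersion. A fine secant approximation
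[{\bf W}] gives the PL maps we need. Real projective $3$-space does not
embed in $\R^4$ [{\bf Ha}].
\endproof

\section{The Almost Isometric Model}
\label{sec:model}

In this section we prove the Approximation Theorem. We work with maps that
are smooth inside each simplex and conical along its faces, and we return
to PL maps at the end.

\subsection{Polar Maps}

\paragraph{Fins:}
Subdivide $P$ so that $G$ is simplicial with respect to a triangulation of
$\R^d$. Cone each simplex $\sigma$ of $P$ to a new vertex. Call the new
simplex the {\it fin\/} of $\sigma$, and give it any Euclidean metric
extending that of $\sigma$. Send the new vertex to a point near the
barycenter of $G(\sigma)$, inside an open $d$-simplex which has $G(\sigma)$
as a face. This open simplex misses $G(P)$ because $d>n$.

Let $P^+$ be the enlarged complex. A {\it chart\/} is one of the original
stars together with the fins of its simplices. We add the fins in order of
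increasing dimension, each one thin enough to keep $G$ injective on every
chart. The fins only record a free normal direction. We will not control
lengths on them.

\paragraph{Polar Functions:}
Let $\lambda_i$ be the barycentric coordinates on a simplex $\Delta$, and
let $\lambda_S=\sum_{i\in S}\lambda_i$. The ratios $\lambda_i/\lambda_S$,
for $i\in S$, map the interior of $\Delta$ into a cube. Let
$\widehat\Delta$ be the closure of the image. A function is {\it polar\/}
if it is a smooth function of these ratios near $\widehat\Delta$. This is a
local condition on the compact set $\widehat\Delta$. Put
\[
\omega=\Big(\sum_i1/\lambda_i\Big)^{-1}.
\]
This is comparable to the distance to $\partial\Delta$, and equals $1$ when
$\Delta$ is a vertex. Near any point of $\widehat\Delta$ there is a $j$ for
which all the $\lambda_j/\lambda_i$ are polar. Hence $\omega/\lambda_S$ and
$d\omega$ are polar, and $\omega\,d\phi$ is polar whenever $\phi$ is.

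Write a point near the interior of a face $\sigma$ as $y+p$, with
$y\in\sigma$ and $p\perp\sigma$. Its {\it depth\/} is $r=|p|/\omega(y)$,
where $\omega$ is the function for $\sigma$. The {\it tube\/} $r\le t$ lies
in the simplices containing $\sigma$ when $t$ is small. The coordinates of
$y+p$ are those of $y$ plus linear functions of $p$. So, in a thin tube,
the polar functions on $\Delta\supset\sigma$ are exactly the smooth
functions of three things: the depth $r$, the ratios for $y$ in $\sigma$,
and the ratios among the coordinates $\lambda_i$ with $i\notin\sigma$.

\paragraph{Polar Maps:}
A continuous map $G:P^+\to\R^d$ is {\it polar\/} if it is bi-Lipschitz on
each chart and $dG$ is polar on each simplex. Our initial map is polar.
Integrating along the segment from $y$ to $y+p$ gives
\begin{equation}
\label{cone}
G(y+p)=G(y)+A_y(p)+r|p|R.
\end{equation}
Here $R$ and $A_y(p)/|p|$ are polar, and the latter does not depend on $r$.
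So $dG$ is within $O(r)$ of $dG_y\oplus dA_y$, where $dG_y$ is the
differential of $G|_\sigma$ and $dA_y$ is taken in the variable $p$. The
map $(v,p)\mapsto dG_y(v)+A_y(p)$ is a limit of rescalings of $G$, so it is
bi-Lipschitz, uniformly in $y$.

Let $p_0$ point into the fin of $\sigma$. Normalizing the component of
$A_y(p_0)$ normal to $G(\sigma)$, we get a polar unit normal field
$\nu(y)$. By the bi-Lipschitz property, the normal component of $A_y(p)$
makes a definite angle with $\nu(y)$ for all $p$ pointing into $P$.

We call $G$ {\it $\eta$-short\/} if $G^*\le(1+\eta)g$ on $P$. We call a
simplex $\sigma$ of $P$ {\it $\eta$-finished\/} if
\[
|dG_y(v)+sA_y(p)|^2\ge(1-\eta)\big(g(v)+s^2g(p)\big)
\]
for all interior $y\in\sigma$, all $v$ tangent to $\sigma$, all real $s$,
and all $p\perp\sigma$ which are zero or point into $P$.

\subsection{Three Moves}

Each move changes $G$ in a thin tube about one simplex $\sigma$, using
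formulas built from polar functions. When we precompose with a
homeomorphism, it multiplies each $\lambda_i$ by a positive polar function.
So $dG$ stays polar throughout.

Each move displaces the image of $y+p$ by an arbitrarily small multiple of
$\omega(y)$. It therefore changes the maps $A$ of lower dimensional faces
by an arbitrarily small multiple of $|p|$, and it does not affect other
faces of the same dimension. So finished faces stay finished, up to a loss
as small as we like. We use the word {\it tiny\/} for errors of this kind,
which we can prescribe in advance.

\begin{lemma}[Combing]
For all sufficiently small $\kappa>0$ we can replace $A_y$ by $\kappa$
times its component normal to $G(\sigma)$, keeping $G|_\sigma$ fixed. The
loss in shortness is tiny when $\kappa$ is small.
\end{lemma}

\startproof
Precompose with $y+p\mapsto y+\phi(r/t)p$. Here $0<\phi\le1$, with
$\phi=\kappa$ near $0$ and $\phi=1$ on $[1,\infty)$, and the slope of
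$s\phi(s)$ is positive and exceeds $1$ by at most a tiny amount. For small
$t$, the norm of the differential exceeds $1$ by a tiny amount. This
replaces $A_y$ by $\kappa A_y$.

Write the tangential part of $\kappa A_y(p)$ as $dG_y(L_y(p))$. Precompose
with $y+p\mapsto y-\chi L_y(p)+p$, where $\chi$ is a cutoff function of
depth supported in a thinner tube. This map is $O(\kappa)$-close to the
identity in Lipschitz norm, and it removes the tangential part.
\endproof

\begin{lemma}[Corrugating]
\label{corr}
Suppose that $G$ is $\eta$-short and that the proper faces of $\sigma$ are
$\eta$-finished. Then we can change $G$ so that it is $O(\sqrt\eta)$-short
and $G^*\ge(1-O(\sqrt\eta))g$ on $\sigma$. The implied constants are
absolute.
\end{lemma}

\startproof
Fix $e\in\widehat\sigma$. Let $J$ be the set of $i$ for which
$\omega/\lambda_i$ is nonzero at $e$. At $e$, the covectors
\[
\omega\,d(\lambda_i/\lambda_J)=\frac{\omega}{\lambda_J}
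\Big(d\lambda_i-\frac{\lambda_i}{\lambda_J}\,d\lambda_J\Big),\qquad i\in J,
\]
span the annihilator of a subspace $W$. If $J$ contains every index, then
$W=0$. Otherwise $e$ has depth $0$ with respect to the face $\tau$ on which
$\lambda_J=0$, and $W$ is spanned by $\tau$ and the limiting direction of
$p$. Since $\tau$ is finished, $|g-G^*|\le\eta g$ on $W$. Also
$-\eta g\le g-G^*\le g$. So at $e$ the form $g-G^*$ is within
$O(\sqrt\eta)$ of a sum of squares of covectors annihilating $W$. A
partition of unity on $\widehat\sigma$ now gives a finite sum
\[
g-G^*=\sum_ja_j^2(\omega\,d\phi_j)^2+O(\sqrt\eta),
\]
with $a_j$ and $\phi_j$ polar. Replace each term by $M$ copies with
coefficient $a_j/\sqrt M$, for $M$ large. We add the terms one at a time.

Consider one term $a^2(\omega\,d\phi)^2$. Define a tangent field $Z$ by
$dG(Z)\cdot dG(v)=\omega\,d\phi(v)$. For large $N$ put
\[
\xi=\frac{\omega}{N}\Big(\sqrt2\,a\sin(N\phi)\,\nu
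-\frac{a^2}4\sin(2N\phi)\,dG(Z)\Big).
\]
Since $\omega$ times the derivative of a polar function is bounded,
\[
d\xi=\Big(\sqrt2\,a\cos(N\phi)\,\nu-\frac{a^2}2\cos(2N\phi)\,dG(Z)\Big)
\,\omega\,d\phi+O(1/N).
\]
So adding $\xi$ adds $a^2(\omega\,d\phi)^2+O(a^4)+O(1/N)$ to the metric on
$\sigma$. This metric never drops below half its original value, so the
errors $O(a^4)$ add up to $O(1/M)$. For large $M$ and $N$ we also have
$|d\xi(v)|\le|dG(v)|/10$.

To extend the change, first comb $G$ along $\sigma$. Then add
$\chi(r/t)\xi(y)$ to $G(y+p)$, where $\chi$ is a cutoff function. We choose
$\kappa$ small, then $t$ small, then $N$ large. Up to tiny errors the new
differential in the tube is $v\mapsto dG_y(v)+\chi\,d\xi(v)$ along
$\sigma$, and zero across it. This is a convex combination of the old and
new differentials on $\sigma$, so the new map is $O(\sqrt\eta)$-short.

It remains to check the bi-Lipschitz property. Take two points of a chart,
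the first one $y+p$ in the tube. If they are at least $t\omega(y)$ apart,
their displacements are $O(1/N)$ times their distance. If they are closer,
then $G$ is Lipschitz-close to $dG_y+A_y$ on a neighborhood of both. The
two summands are orthogonal, after combing. So the distance between the
images is at least $|dG_y(y-y')|$, up to a small relative error, while the
displacements differ by at most about a tenth of this. In both cases the
displacements differ by less than half the distance between the images.
\endproof

\begin{lemma}[Finishing]
Suppose that $G$ is $\eta$-short and $G^*\ge(1-\eta)g$ on $\sigma$. Then we
can make $\sigma$ $\eta$-finished and keep $G$ $\eta$-short, up to tiny
losses.
\end{lemma}

\startproof
We may assume that $\sigma$ is not a maximal simplex of $P$. Comb $G$ along
$\sigma$. Let $M_s$ be the M\"obius flow on the unit normal sphere at
$G(y)$, with source $\nu(y)$ and sink $-\nu(y)$. Extend it homogeneously to
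the normal space. The directions $A_y(p)/|A_y(p)|$ do not depend on
$\kappa$, and on $P$ they stay away from $\nu(y)$. So we can fix $S$ so
large that
\[
\theta=M_S\big(A_y(p)/|A_y(p)|\big)
\]
has $|p|\,|d_p\theta|$ tiny on $P$. Then we choose $\kappa$ very small in
terms of $S$. We make three changes, in successively thinner tubes.

First, cut off the last term of (\ref{cone}), so that $G=G(y)+A_y(p)$ near
$\sigma$. This change is small in Lipschitz norm.

Second, the map $(y,z)\mapsto G(y)+z$ is bi-Lipschitz on normal vectors $z$
much shorter than $\omega(y)$, and the rest of any chart containing
$\sigma$ stays out of this region. So we may replace $z=A_y(p)$ by
$M_s(z)$, where $s$ is a function of $|z|/\omega(y)$ which equals $S$ near
$0$ and then falls to $0$. The derivative in $p$ stays tiny, by our choice
of $\kappa$. Now $G=G(y)+|A_y(p)|\,\theta$ near $\sigma$.

Third, precompose with $y+p\mapsto y+(1+b/|A_y(p)|)p$, where
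$b=t\omega(y)\beta(r/t)$. Here $\beta\ge0$ has compact support,
$\beta(s)=s$ near $0$, and $\beta'\le1$. We make the negative values of
$\beta'$ so small that this map is increasing along rays. The result is
$G(y)+(|A_y(p)|+b)\,\theta$. On $P$, up to tiny errors, its differential is
\[
dG_y+\beta'\,\theta\;d|p|.
\]
The two terms are orthogonal, $|\beta'|\le1$, and $\beta'=1$ at depth $0$.
This gives both conclusions.
\endproof

\subsection{Returning to PL Maps}

Corrugate and finish the simplices of $P$ in order of increasing dimension.
Each one turns an error $\eta$ into $O(\sqrt\eta)$, and the initial error
is as small as we like. We end with a polar map $G$, close to the original
one, for which $G^*$ is as close as we like to $g$. It suffices to
approximate $G$ on $P$ by PL maps in Lipschitz norm, since a close enough
approximation is still injective on stars.

Let $c_0,\ldots,c_k$ be the barycenters of a full increasing flag of faces
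of a $k$-simplex. On their convex hull use coordinates
$t_1,\ldots,t_k\in[0,1]$, defined by
\[
y_k=c_k,\qquad y_{j-1}=(1-t_j)c_{j-1}+t_jy_j,\qquad x=y_0.
\]
List the barycentric coordinates in decreasing order. Then $\lambda_i$ is
$t_1\cdots t_i$ times a positive smooth function. So all the ratios, and
hence $dG$, are uniformly continuous in $(t_1,\ldots,t_k)$.

Triangulate these convex hulls by induction. Cone the triangulation of the
hull of $c_1,\ldots,c_k$ to $c_0$, slice at the levels $t_1=i/N$, and cut
each frustum by the usual staircase rule for a prism over an ordered
simplex. The rule is consistent on common faces. Each small $k$-simplex
lies in one cell of the coordinate grid, and it has, for each $j$, an edge
along which only $t_j$ varies. This edge is parallel to a vector
$y_j-c_{j-1}$. These $k$ vectors are triangular with respect to
$c_0,\ldots,c_k$, so they are uniformly independent.

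Let $G_1$ be affine on the small simplices and agree with $G$ at their
vertices. On each small simplex, $dG_1$ is close to $dG$ in each of these
$k$ directions. Hence $dG_1\to dG$ uniformly as $N\to\infty$. This proves
the Approximation Theorem.

\section{The Null Geometry}
\label{sec:null}

\subsection{The Bracket}

Fix $X$ and $D$ as in the Lifting Theorem. For a simplex $\Delta$, let
$E_\Delta$ be the space of triples $z=(x,u,w)$, where $x\in\aff\Delta$, the
vector $u$ is tangent to $\Delta$, and $w\in\R$. We say that $z$ lies
{\it over\/} $x=x_z$. If $\sigma$ is a face of $\Delta$ then
$E_\sigma\subset E_\Delta$. For $\epsilon\ge0$, define
\[
q_\epsilon(x,u,w)=2x\cdot u+w^2-D(x)+\epsilon^2|u|^2,\qquad
[z,z']=q_\epsilon(z-z').
\]
Two points are {\it null\/} to each other if their bracket is $0$, and
{\it short\/} to each other if it is at most $0$. Expanding squares gives
\begin{equation}
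\label{ident}
q_\epsilon\Big(\sum c_iz_i\Big)=-\sum_{i<j}c_ic_j[z_i,z_j]
\qquad\hbox{when }\sum c_i=0.
\end{equation}
It follows that $[\,\cdot\,,a]$ is affine on the span of any mutually null
set.

A {\it section\/} is a continuous map $x\mapsto(x,u(x),w(x))$, which we
identify with its image. Its {\it slope\/} is the larger of the Lipschitz
constants of $u$ and $w$. A {\it null section\/} is a PL section whose
bracket vanishes on each affine piece. A {\it plane\/} is an affine null
section over $\aff\Delta$.

Suppose $\epsilon>0$. Put $\Phi(z)=(x+\epsilon^2u,\epsilon w)$ and
$g=|\cdot|^2+\epsilon^2D$. Then
\begin{equation}
\label{euclid}
\epsilon^2[z,z']=|\Phi(z)-\Phi(z')|^2-g(x-x').
\end{equation}
So null sections are the same thing as piecewise isometries for $g$. The
triangle inequality gives three facts about a null section $f$ over a
convex set.
\begin{itemize}
\item Any two points of $f$ are short to each other.
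\item {\it Tautness:} $f$ contains the convex hull of each of its mutually
null subsets.
\item The sets where $[f(x),a]>0$ and where $[f(x),a]\ge0$ are star-shaped
about $x_a$.
\end{itemize}

We use Brehm's theorem [{\bf Br}] in the following form. If $k\ge m$, then
a distance non-increasing map from a finite subset of $\R^m$ to $\R^k$
extends to a continuous map on $\R^m$ which is an isometry on each of
finitely many convex polyhedra covering $\R^m$.

\subsection{Inserting Points}

\begin{lemma}[Insertion]
\label{insert}
Let $\epsilon>0$ and let $f$ be a null section over $\Delta$. Take finitely
many mutually short points over $\Delta$, called {\rm sites}. Suppose that
for all sites $a,a'$:
\begin{enumerate}
\item $\Delta$ agrees with its tangent cone at $x_a$ within distance
$3\rho$ of $x_a$;
\item if $[f(x),a]\ge0$ then $|x-x_a|<\rho$;
\item if $[f(x),a]\ge0$ and $[f(x),a']\ge0$ then $[a,a']=0$.
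\end{enumerate}
Then there is a null section $f'$ over $\Delta$ which contains the sites,
and also every point of $f$ that is short to all the sites. Each point of
$f'$ is a convex combination of a mutually null set, consisting of some
sites and at most one point $\zeta$ of $f$. This $\zeta$ is short to all
the sites.
\end{lemma}

\startproof
We insert the sites one at a time. Our induction hypothesis is that each
point of the current section $f_1$ is a convex combination, with positive
coefficients, of a mutually null set $A\cup\{\zeta\}$. Here $A$ consists of
sites, $\zeta\in f$, and either may be absent.

Let $a$ be the next site, and let $\Omega$ be the set where $[f_1(x),a]>0$.
If $\Omega$ is empty then $f_1(x_a)=a$ already. Otherwise, for a point over
$\Omega$, the term $\zeta$ is present and $[\zeta,a]>0$. So $\Omega$ lies
within $2\rho$ of $x_a$. If $L$ is the plane of a piece of $f_1$, then
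$[L(x),a]$ is affine in $x$. It is positive at $x_a$ unless it vanishes
identically. Hence $[f_1(x),a]/|x-x_a|$ decreases at a definite rate along
each ray from $x_a$ while the ray is in $\Omega$. So each such ray in
$\Delta$ meets the frontier of $\Omega$ exactly once. Over $\Omega$,
replace $f_1$ by the cone from $a$ over its frontier values. The result is
a null section. It contains $a$, and it retains all points that are short
to $a$.

Consider a frontier value $z$, written as a combination of
$A\cup\{\zeta\}$. We have $[z,a]=0$, and $a$ is short to $A$. If $\zeta$ is
absent, then $a$ is null to $A$. If $\zeta$ is present, then
$[\zeta,a]\ge0$, so $a$ is null to $A$ by Condition 3, and then
$[\zeta,a]=0$. In either case the induction hypothesis persists.

Finally, let $z\in f'$ involve $\zeta$, and suppose $[\zeta,a]>0$ for some
site $a$. Then $a$ is null to $A$ by Condition 3, so $[z,a]>0$. This is
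impossible, because $z$ and $a$ both lie on $f'$.
\endproof

Insertion keeps a section exact, but it might make it very steep. The next
formula tells us when this happens. Let $\epsilon\ge0$, let $L$ be a plane,
and let $A=\{a_1,\ldots,a_k\}$ be mutually null points over affinely
independent points $x_1,\ldots,x_k$. Put
\[
\delta(L,A)=\det\big([L(x_j),a_i]\big).
\]
When this is nonzero, define affine functions $t_j$ and a section $L*A$ by
\begin{equation}
\label{star}
\begin{aligned}
\sum_j[L(x_j),a_i]\,t_j(x)&=[L(x),a_i],\\
(L*A)(x)&=L(x)+\sum_jt_j(x)\big(a_j-L(x_j)\big).
\end{aligned}
\end{equation}
By (\ref{ident}), $L*A$ is a plane. It contains $A$ and every point of $L$
that is null to $A$. So it contains all the convex combinations that
Lemma~\ref{insert} forms from $A$ and a point of $L$.

\subsection{The Limiting Case}

In this subsection $\epsilon=0$. An affine section is a plane exactly when
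\begin{equation}
\label{plane}
du=\tfrac12(D-\nabla w\otimes\nabla w)+\hbox{a skew matrix}.
\end{equation}
Fix an origin. A {\it motion\/} is a map
\[
(x,u,w)\mapsto
\big(x,\ u+u_1+Sx-(w+\tfrac12b\cdot x)\,b,\ w+w_1+b\cdot x\big),
\]
with $S$ skew. Motions preserve brackets, and by (\ref{plane}) they act
simply transitively on planes.

If $L$ is a plane over $\Delta$ and $\sigma$ is a face of $\Delta$, let
$L|\sigma$ be the plane over $\sigma$ obtained by restricting $x$ and
projecting $u$ orthogonally. If $A\subset E_\sigma$, then (\ref{star})
gives
\begin{equation}
\label{restrict}
\delta(L,A)=\delta(L|\sigma,A),\qquad (L*A)|\sigma=(L|\sigma)*A.
\end{equation}

\begin{lemma}
\label{planes}
\begin{enumerate}
\item If a plane $L_1$ contains $A$, there is a plane $L'$ with
$\delta(L',A)=1$ and $L'*A=L_1$. It is bounded in terms of $L_1$ and
$x_1,\ldots,x_k$.
\item Let $L'$ be a plane over $\sigma$, and let $\zeta\in E_\Delta$ lie
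over a point off $\aff\sigma$. There is a plane $L$ through $\zeta$ with
$L|\sigma=L'$. It is bounded in terms of bounds for $L'$, $\zeta$ and
$1/\dist(x_\zeta,\aff\sigma)$.
\end{enumerate}
\end{lemma}

\startproof
(1) Complete $x_1,\ldots,x_k$ to an affine basis, with barycentric
coordinates $c_j$. Start with $L_1$, and for $j=1,\ldots,k$ in turn add
\[
c_j(x)\,\big(0,\ -\nabla w-\tfrac12\nabla c_j,\ 1\big),
\]
where $w$ is the current height function. Each step preserves
(\ref{plane}). For the resulting plane $L'$, the bracket $[L'(x_j),a_i]$
equals $2$, $1$ or $0$ according as $i<j$, $i=j$ or $i>j$. So the
determinant is $1$. Over the remaining basis points $L'$ agrees with $L_1$,
and so is null to $A$. Thus $L'*A$ contains an affine basis of $L_1$.

(2) Extend $w$ affinely so that it has the right value at $x_\zeta$. In
(\ref{plane}), the block of the skew matrix along $\sigma$ is prescribed.
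Use the mixed block to give $u(x_\zeta)$ the right component along
$\sigma$. Use the constant term of $u$ to give it the right normal
component.
\endproof

For a cube $B$, let $kB$ be the concentric cube $k$ times as large.

\begin{lemma}
\label{pattern}
Let $B$ be a cube of full dimension in $\aff\sigma$. Let
$\Gamma\subset E_\sigma$ be a Lipschitz section over $5B$ whose distinct
points have negative bracket. Then $\Gamma$ can be uniformly approximated
over $4B$ by null sections $K$ over $\aff\sigma$ that are mutually short and
taut.
\end{lemma}

\startproof
Let $m=\dim\sigma$. The form $q_0$ has signature $(m+1,m)$. So we can
identify $E_\sigma$ linearly with $\R^m\times\R^{m+1}$, making $q_0$ into
$|p|^2-|s|^2$ at $(s,p)$. A finite subset of $\Gamma$, over a fine net,
becomes the graph of a distance decreasing map. Let $K$ be the graph of
Brehm's extension. Its points are mutually short, and it is taut.

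The null $m$-dimensional subspaces are the graphs of linear isometries
$\R^m\to\R^{m+1}$. Those meeting $V=\{x=0,\ w=0\}$ only in $0$ form an open
dense set. So, after applying a generic isometry of $q_0$ close to the
identity, no piece of $K$ contains a direction in $V$. Two points of $K$
over the same $x$ are short to each other, so they differ by a vector in
$V$. By tautness they are equal. The projection $K\to\aff\sigma$ is
therefore injective. It is also proper, so it is a homeomorphism, and $K$
is a null section.

Suppose the net is $(h/10)$-dense, and write $K(x)-\Gamma(x)=(0,u,w)$ for
$x\in4B$. Choose a point $a$ over the net with $x-x_a$ close to $hu/|u|$.
The inequality $[K(x),a]\le0$ gives $h|u|+w^2\le O(h|w|+h^2)$. Hence $u$
and $w$ are $O(h)$.
\endproof

\section{The Lifting Property}
\label{sec:lift}

To prove the Lifting Theorem we will find a null section over every simplex
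of $X$, agreeing on common faces, with slope bounded in terms of $n$. We
first prepare approximate sections, working from the vertices up. Then we
make the insertions in the opposite order. Distances between points over
the same $x$ are measured by the larger of $|u-u'|$ and $|w-w'|$.

\subsection{One Patch}

A {\it $C$-frame\/} is a section $\Gamma$ over $X$, taking each simplex
$\Delta$ into $E_\Delta$, with slope at most $C$ and with
\[
q_0(d\Gamma(v))\le-|v|^2/C
\]
almost everywhere on each simplex. For fixed $x$, the form $q_0$ is convex
in $(u,w)$. So $q_0(\Gamma(x)-\Gamma(x'))\le-|x-x'|^2/C$ within each
simplex.

A {\it patch\/} of size $\ell$ in a simplex $\sigma$ is a closed cube
$B\subset\sigma$, of full dimension and diameter $\ell$, at distance at
least $100\ell$ from every simplex not containing $\sigma$. When $\sigma$
is a vertex, $B=\sigma$, and $\ell$ is any number satisfying the distance
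condition.

\begin{lemma}[Patch]
\label{patch}
Given $C\ge2$ and $\eta\in(0,1)$, there are $C'\ge C$, $c\in(0,\eta]$ and
$s\in(0,\eta/C]$, depending only on $n,C,\eta$, with the following
property. Let $\Gamma$ be a $C$-frame and $B\subset\sigma$ a patch of size
$\ell$. Then there are a $C'$-frame $\Gamma'$ and a mutually short, taut
null section $K\subset E_\sigma$ over $2B$, for $\epsilon=0$, such that:
\begin{itemize}
\item $\Gamma'=\Gamma$ at distance more than $10\ell$ from $B$, and both
$\Gamma'$ and $K$ are within $\eta\ell$ of $\Gamma$.
\item $K$ has slope at most $C'$. It is affine on the simplices of a
triangulation of $2B$ which is similar to one of a fixed finite list.
\end{itemize}
Call the vertices of $K$ sites, and move each by at most $c\ell$ in
$E_\sigma$. Let $0\le\epsilon\le c$, let $x\in\Delta\supset\sigma$, and let
$z\in E_\Delta$ lie over $x$ within $c\ell$ of $\Gamma'(x)$. Then:
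\begin{enumerate}
\item If $\dist(x,B)\le c\ell$, then $[z,a]>0$ for some site $a$.
\item If $|x-x_a|=s\ell$, then $[z,a]<0$.
\item If $x$ is within $s\ell$ of $x_a$ and $x_{a'}$, and both $[z,a]\ge0$
and $[z,a']\ge0$, then $a$ and $a'$ were null before they were moved.
\end{enumerate}
\end{lemma}

\startproof
Scale so that $\ell=1$, and work with $\epsilon=0$. We choose $\Lambda$
large in terms of $C$, then $s$ small, then $\delta_0\ll s$.

\medskip\noindent{\it The pattern.}
Over $\sigma$, the shear $u\mapsto u-\frac12Dx$ removes $D$ from the
bracket. After this shear and a translation, the restrictions of $C$-frames
to $5B$ lie in a compact family of sections as in Lemma~\ref{pattern}. So
we can choose $K^0$, within $\delta_0$ of $\Gamma$ over $4B$, from a fixed
finite list. Fix a triangulation of $2B$ for each member of the list.

Let $K_\mu$ be the average of $K^0$ over balls of a very small radius
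$\mu$. By convexity $q_0(dK_\mu(v))\le0$. Let $a,a'$ be vertices of $K^0$
that are not null. The PL function $[K^0(y),a]+[K^0(y),a']$ is nonpositive.
It does not vanish identically on any piece, since the plane of that piece
would then contain both $a$ and $a'$. So its average over any $\mu$-ball
centered in $3B$ is at most $-c_1\mu$, for some $c_1>0$ independent of
$\mu$. Averaging commutes with the bracket up to $O(\mu^2)$. Hence, for
small $\mu$,
\begin{equation}
\label{flag}
[K_\mu(y),a]+[K_\mu(y),a']\le-c_1\mu/2\qquad(y\in3B).
\end{equation}

Let $K$ be a translate of $K^0$ in the coordinates $(u,w)$, by an amount
much smaller than $\mu$, such that $K(y)\ne K_\mu(y)$ for all $y\in B$.
This is possible because $(u,w)$ has one more dimension than $y$. Then
\begin{equation}
\label{cover}
\max_a\,[K_\mu(y),a]>0\qquad(y\in B),
\end{equation}
where $a$ runs over the sites. For otherwise $[K_\mu(y),K(y')]\le0$ for all
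$y'\in2B$. Taking $y'=y$ shows that $K_\mu(y)$ and $K(y)$ have the same
$w$, and taking $y'$ near $y$ then shows that they have the same $u$.

\medskip\noindent{\it The frame.}
Write points near $B$ as $y+p$, with $y\in\sigma$ and $p\perp\sigma$. Let
$D^\sharp p$ be the vector tangent to $\sigma$ with
$D^\sharp p\cdot v=D(p,v)$ for all $v$ tangent to $\sigma$. Let $H(y+p)$
have the same $(u,w)$ as $K_\mu(y)$, except that we add $D^\sharp p$ to
$u$. The cross terms cancel, giving $q_0(dH(v))\le0$ for all $v$, and
\begin{equation}
\label{H}
[H(y+p),a]=[K_\mu(y),a]-D(p)\qquad(a\in E_\sigma).
\end{equation}
Put $t=\max(\dist(x,3B)-s,0)$ and $\theta=\min(t/s,1)^2$. Let $V(t)$ equal
$t$ on $[0,s]$, decrease linearly to $0$ on $[s,1/2]$, and vanish after
that. Define
\[
\Gamma_*=\theta\,\Gamma+(1-\theta)H-\Lambda\,\big(0,V(t)\nabla t,0\big).
\]
The vector $\nabla t$ is tangent to each face, so $\Gamma_*$ takes each
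$\Delta$ into $E_\Delta$. Where $t\le s$ we have $|\Gamma-H|=O(s)$, with a
constant depending only on $C$. So $\Gamma_*$ is within $\eta$ of $\Gamma$
for small $s$, and its slope is bounded in terms of $C$ and the list.

Let primes denote derivatives along a vector $v$, and put
$\gamma=\theta'(w_\Gamma-w_H)$. The convexity of $t$ and of the square
function give, where $\theta>0$,
\begin{align*}
q_0(\Gamma_*')\le{}&\theta\,q_0(\Gamma')+(1-\theta)\,q_0(H')
-2\Lambda\frac{dV}{dt}\,t'^2\\
&+2\theta'(u_\Gamma-u_H)\cdot v+2\gamma\,w_\Gamma'+\gamma^2/\theta.
\end{align*}
(In this display only, $\Gamma'$ means $d\Gamma(v)$.) Where $0<t<s$ we have
$\theta'=2\sqrt\theta\,t'/s$. So the second line is
$O(\sqrt\theta\,|v|\,|t'|+t'^2)$, with a constant depending only on $C$.
For large $\Lambda$ it is absorbed by the first and third terms. Where
$t>s$ the second line vanishes, and the third term is at most
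$8\Lambda s|v|^2$, which is absorbed by the first when $s$ is small. Thus
$q_0(d\Gamma_*(v))\le0$ almost everywhere. Our new frame is
$(1-\mu_1)\Gamma_*+\mu_1\Gamma$, for a very small $\mu_1>0$.

\medskip\noindent{\it The three properties.}
All three concern points within $s$ of $3B$, where $\Gamma_*=H$. Take
$z=H(x)$ first. Property 1 follows from (\ref{cover}) and (\ref{H}), and
Property 3 from (\ref{flag}) and (\ref{H}). For Property 2, recall that
$K_\mu$ and $K$ are within $2\delta_0$ of $\Gamma$. So (\ref{H}) gives
\[
[H(x),a]\le-|x-x_a|^2/C+O(\delta_0s),
\]
which is negative when $|x-x_a|$ is near $s$. All these inequalities hold
with margins that depend only on the list. So they survive when $\mu_1$ and
$c$ are small.
\endproof

\subsection{Covering by Patches}

Color a grid of cubes of diameter $\ell$, in any dimension up to $n$, so
that cubes of the same color are at least $100\ell$ apart. The number of
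colors needed depends only on $n$. A {\it level\/} is a pair (dimension,
color). Number the levels $0,\ldots,k_*-1$ in lexicographic order. Start
with $C_0=2$ and $\eta_0=1/100$. Let $C_{k+1},c_k,s_k$ be the constants
that Lemma~\ref{patch} assigns to $C_k,\eta_k$, and put
$\eta_{k+1}=c_k/10$. Let $c_*$ be the smallest $c_k$. All these numbers
depend only on $n$.

The patches of dimension $m$ will have a common size $\ell^{(m)}$,
decreasing in $m$. Write $\ell_k$ for the size at level $k$. For a patch
$B$ of level $k$, put
\[
U(B,\alpha)=\{x\in X:\dist(x,B)\le\alpha c_k\ell_k\}.
\]
We start with the vertices, taking $\ell^{(0)}$ as small as we like. Given
an $m$-simplex $\sigma$, remove from it the interiors of the sets
$U(B,m/2n)$ for all patches $B$ of smaller dimension. We take as patches the
cubes of a grid in $\aff\sigma$ that meet what remains.

By induction, the $j$-skeleton is covered by the sets $U(B,j/2n)$ with
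$\dim B\le j$. So what remains of $\sigma$ is at distance at least
$c_*\ell^{(j)}/2n$ from the $j$-skeleton, for each $j<m$. We choose
$\ell^{(m)}$ so small that our cubes really are patches, and so that
\begin{equation}
\label{far}
\dist(B,\ j\hbox{-skeleton})\ge c_*\ell^{(j)}/4n\qquad(j<m=\dim B).
\end{equation}
In the end the sets $U(B,1/2)$ cover $X$. The sizes $\ell^{(m)}$ depend on
the shapes of the simplices of $X$, but no constant below depends on the
sizes.

The section $\Gamma_0(x)=(x,0,w_0(x))$ is a $2$-frame. Patches of one level
are at least $100\ell_k$ apart. So we can apply Lemma~\ref{patch} to
$\Gamma_k$ at all patches of level $k$ at once. This gives a pattern $K_B$
for each of them, and a $C_{k+1}$-frame $\Gamma_{k+1}$.

\subsection{Keeping the Slopes Bounded}

Here {\it bounded\/} means bounded in terms of $n$. Near a patch we measure
$x$, $u$ and $w$ in units of its size, from the point of its pattern over
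its center.

A {\it chain\/} is a sequence of patches $B_0,\ldots,B_r$, of strictly
decreasing levels, such that $B_{i-1}$ is within distance $5$ of $B_i$ in
the units of $B_i$. The simplices $\sigma_i$ of these patches then satisfy
$\sigma_{i-1}\supset\sigma_i$. A {\it history\/} consists of a chain, the
plane $L_0$ of a simplex of $K_{B_0}$, and for each $i\ge1$ a set $A_i$ of
mutually null, affinely independent sites of $B_i$. Its determinants and
planes are
\[
\delta_i=\delta(L_{i-1},A_i),\qquad L_i=L_{i-1}*A_i,
\]
computed in the units of $B_i$. A given patch starts a bounded number of
histories.

\begin{lemma}
\label{generic}
Let $\epsilon=0$. We can apply a motion to each $K_B$, moving its sites by
at most $c_k\ell_k/2$ when $B$ has level $k$, so that in every history the
numbers $1/|\delta_i|$ and the slopes of the $L_i$ are bounded.
\end{lemma}

\startproof
We use induction on the level. Let $B_0$ be a patch, and suppose that the
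patterns of all lower levels have been moved. Fix a history starting at
$B_0$, with $r\ge1$. We regard its determinants as functions of the motion
$M$ applied to $K_{B_0}$.

We first find one bounded $M$ which makes them all large. By tautness,
$A_1$ lies in the plane $L$ of some simplex of $K_{B_1}$. By induction, the
history $L,A_2,\ldots,A_r$ has determinants bounded away from $0$.
Lemma~\ref{planes}(1) gives a plane $L'$ over $\sigma_1$, bounded in the
units of $B_1$, with $\delta(L',A_1)=1$ and $L'*A_1=L$. By
(\ref{restrict}), it is enough to find a bounded $M$ with
$(ML_0)|\sigma_1=L'$.

Every pattern stays close to the frames, and the frames have bounded slope.
So $L_0$ is bounded in the units of $B_1$. If $\sigma_0=\sigma_1$, the two
patches have the same size, and the motion taking $L_0$ to $L'$ is bounded.
Otherwise let $\zeta$ be the point of $L_0$ over the center of $B_0$. By
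(\ref{far}) and Lemma~\ref{planes}(2), there is a plane through $\zeta$, of
bounded slope, which restricts to $L'$. It meets $L_0$ at $\zeta$, so the
motion taking $L_0$ to it is bounded in the units of $B_0$, however small
$B_0$ may be.

Now we pass to a small motion. By (\ref{star}), the $\delta_i$ are rational
functions of the parameters of $M$. For a suitable bounded $N$, the
functions
\[
P_1=\delta_1,\qquad P_i=\delta_i\,(P_1\cdots P_{i-1})^N
\]
are polynomials of bounded degree. Their coefficients are bounded, because
passing from the units of one patch to those of the next, which is at least
as large, is a bounded change. We have just seen that each $P_i$ is bounded
away from $0$ at one point of a bounded set. The polynomials with these
properties form a compact family not containing $0$. Hence, in any fixed
small ball of motions, the set where $|P_i|<\gamma$ has measure tending to
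$0$ with $\gamma$, uniformly over the family.

There are boundedly many histories to consider. So, for some $\gamma>0$
depending only on $n$, one small motion makes every $|P_i|$ at least
$\gamma$. This bounds every $1/|\delta_i|$, and then (\ref{star}) bounds
the slopes.
\endproof

Now let $\epsilon>0$ be small in terms of $n$. The form $q_0$ is uniformly
nondegenerate. So on each $E_\sigma$ there is a linear map
$T=I+O(\epsilon^2)$ with $q_\epsilon\circ T=q_0$. Apply it to each $K_B$,
about the point over the center of $B$. The patterns become null sections
for $q_\epsilon$, with the same brackets and affine relations among their
sites as before. Each site has now moved by at most $c_k\ell_k$ in all.

Each pattern has changed by $O(\epsilon^2)$ in its own units, and hence
also in the units of any later patch in a chain. By (\ref{star}), the
bounds of Lemma~\ref{generic} persist. In particular, all planes of all
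histories have slope at most some $C_*=C_*(n)$.

\subsection{Completing the Proof}

For each simplex $\Delta$ we define null sections $f_k^\Delta$ over
$\Delta$, for $k=k_*,\ldots,0$. They will satisfy
\begin{equation}
\label{close}
|f_k^\Delta-\Gamma_k|\le c_{k-1}\ell_{k-1}\qquad(k\ge1).
\end{equation}
For small $\epsilon$, any two points of $\Gamma_{k_*}$ over $\Delta$ are
short to each other. Apply (\ref{euclid}) and Brehm's theorem to its values
on a fine net. This gives a null section $f_{k_*}^\Delta$ satisfying
(\ref{close}). These first sections may be very steep, and they need not
agree on common faces. The insertions will overwrite them completely.

Given $f_{k+1}^\Delta$, insert the sites of each level $k$ patch lying in a
face of $\Delta$, including $\Delta$ itself. Lemma~\ref{insert} applies
with $\rho=s_k\ell_k$. Its Condition 2 follows from Property 2 of
Lemma~\ref{patch} and star-shapedness, and its Condition 3 follows from
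Property 3. Different patches are too far apart to interact. Call the
result $f_k^\Delta$.

Each point of $f_k^\Delta$ either lies on a pattern $K_B$, or is a convex
combination of sites and a point $\zeta\in f_{k+1}^\Delta$, all lying
within $s_k\ell_k$ of $x_\zeta$ horizontally. These points are within about
$2\eta_k\ell_k$ of $\Gamma_k$, and $C_ks_k\le\eta_k$. So
$|f_k^\Delta-\Gamma_k|\le5\eta_k\ell_k$, which gives (\ref{close}).

Let $Y_k$ be the union, over all patches $B$ of levels $j<k$, of the closed
sets
\[
\Big\{x:\ \dist(x,B)\le c_j\ell_j/2+\sum_{i\ge k}s_i\ell_i\Big\}.
\]
Then $Y_{k_*}=X$ and $Y_0=\emptyset$. Each of these sets lies in $U(B,1)$.

\begin{lemma}
\label{clean}
Let $x\in\Delta-Y_k$.
\begin{enumerate}
\item If $x$ lies in a face $\sigma$ of $\Delta$, then
$f_k^\Delta(x)=f_k^\sigma(x)$.
\item The point $f_k^\Delta(x)$ lies on the last plane $L_r$ of a history
with $\sigma_0=\Delta$. The patch $B_r$ has level at least $k$, and $x$ is
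within distance $2$ of $B_r$ in its units.
\end{enumerate}
\end{lemma}

\startproof
We use descending induction, the case $k=k_*$ being vacuous. Write the
value over $x$ as in Lemma~\ref{insert}. If the term $\zeta$ is present, it
is short to all the level $k$ sites. By Property 1 of Lemma~\ref{patch},
$x_\zeta$ is then outside $U(B,1)$ for every patch $B$ of level $k$. Also
$|x_\zeta-x|\le s_k\ell_k$. Hence $x_\zeta\notin Y_{k+1}$, and the
induction hypothesis applies to $\zeta$.

(1) Apply this to $f_k^\sigma(x)$. The point $\zeta$, if present, also lies
on $f_{k+1}^\Delta$. It is short to the sites in faces of $\sigma$, and the
other patches of level $k$ are too far from $\sigma$ to affect it. So it
lies on $f_k^\Delta$. So do the sites. By tautness, $f_k^\Delta$ contains
their convex combination $f_k^\sigma(x)$.

(2) If the value is $\zeta$ alone, we use the history of $\zeta$. If it
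involves both $\zeta$ and some sites, choose an affine basis $A$ among
those sites and append $A$ to the history of $\zeta$. The value lies on the
new last plane, by the remark after (\ref{star}). If $\zeta$ is absent, the
value lies on a pattern $K_B$. When $B$ has the same dimension as $\Delta$,
this is a history with $r=0$. The remaining points $x$ are nowhere dense in
the relatively open set $\Delta-Y_k$, and the claim extends to them by
continuity.
\endproof

Take $k=0$. The sections $f_0^\Delta$ agree on common faces. They define PL
maps $u$ and $w$ on $X$, with $u$ tangent to each face. Over each simplex
the section lies in finitely many planes of slope at most $C_*$, so it has
slope at most $C_*$.

Put $F(x)=x+\epsilon^2u(x)$. When $\epsilon^2C_*<1$, the map $F$ is
injective on each simplex and takes it into its affine hull. By induction
on dimension, $F$ maps the boundary of each simplex onto itself, and hence
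the simplex onto itself. So $F$ is a PL homeomorphism preserving each
simplex. Equation (\ref{euclid}) gives the identity in the Lifting Theorem.
Finally, $(u,w)$ is within $\ell^{(0)}$ of $(0,w_0)$, and $\ell^{(0)}$ was
as small as we liked.

Every restriction placed on $\epsilon$ depended only on $n$. This proves
the Lifting Theorem, and with it the Origami Embedding Theorem.

\begin{remark}
\label{rem:last}
The Approximation Theorem already holds in codimension $1$. The extra
dimension enters only through the Lifting Theorem, where we need one
direction perpendicular to all the simplices around a singular face. A
hypersurface has no such direction, so a proof in codimension $1$ would
need a further idea at this point.
\end{remark}

\section{References}

\setlength{\parskip}{0.6\baselineskip}
\setlength{\parindent}{0pt}

[{\bf A}] A. V. Akopyan, {\it PL-analogue of Nash--Kuiper theorem\/} (in
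Russian), preprint (2007)

[{\bf AT}] A. V. Akopyan and A. S. Tarasov, {\it A constructive proof of
Kirszbraun's theorem\/}, Math. Notes {\bf 84} (2008)

[{\bf Br}] U. Brehm, {\it Extensions of distance reducing mappings to
piecewise congruent mappings on $\R^m$\/}, J. Geom. {\bf 16} (1981)
pp 187--193

[{\bf BZ1}] Y. D. Burago and V. A. Zalgaller, {\it Polyhedral realizations
of developments\/} (in Russian), Vestnik Leningrad Univ. {\bf 15} (1960)
pp 66--80

[{\bf BZ2}] Y. D. Burago and V. A. Zalgaller, {\it Isometric
piecewise-linear embeddings of two-dimensional manifolds with a polyhedral
metric into $\R^3$\/}, Algebra i Analiz {\bf 7}(3) (1995) pp 76--95

[{\bf CM}] S. Conti and F. Maggi, {\it Confining thin elastic sheets and
folding paper\/}, Arch. Ration. Mech. Anal. {\bf 187} (2008) pp 1--48

[{\bf DLST}] P. G. Doyle, F. Lander, R. E. Schwartz and S. Trettel,
{\it A Universal $8$-Vertex Origami Torus Triangulation\/},
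arXiv:2611.21909 (2026)

[{\bf DS}] P. G. Doyle and R. E. Schwartz, {\it Collapsibility and Near
Universality for Vertex Minimal Paper Tori\/}, arXiv:2510.12623 (2025)

[{\bf Ha}] W. Hantzsche, {\it Einlagerung von Mannigfaltigkeiten in
euklidische R\"aume\/}, Math. Z. {\bf 43} (1938) pp 38--58

[{\bf Hi}] M. W. Hirsch, {\it The imbedding of bounding manifolds in
Euclidean space\/}, Ann. of Math. {\bf 74} (1961) pp 494--497

[{\bf Kr}] S. Krat, {\it Approximation problems in length geometry\/},
Ph.D. thesis, Pennsylvania State University (2004)

[{\bf Ku}] N. H. Kuiper, {\it On $C^1$-isometric imbeddings I, II\/},
Indag. Math. {\bf 17} (1955)

[{\bf LT}] F. Lazarus and F. Tallerie, {\it A Universal Triangulation for
Flat Tori\/}, Discrete Comput. Geom. {\bf 71} (2024) pp 278--307

[{\bf M}] B. Minemyer, {\it Isometric embeddings of polyhedra into
Euclidean space\/}, arXiv:1211.0586 (2012); J. Topol. Anal. {\bf 7} (2015)

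[{\bf Ma}] J. Matou\v sek, {\it Using the Borsuk--Ulam Theorem\/},
Springer (2003)

[{\bf N}] J. Nash, {\it $C^1$ isometric imbeddings\/}, Ann. of Math.
{\bf 60} (1954) pp 383--396

[{\bf RS}] C. Rourke and B. Sanderson, {\it The compression theorem I\/},
Geom. Topol. {\bf 5} (2001) pp 399--429

[{\bf Sa}] E. Saucan, {\it On a construction of Burago and Zalgaller\/},
arXiv:1009.5841 (2010)

[{\bf W}] J. H. C. Whitehead, {\it On $C^1$-complexes\/}, Ann. of Math.
{\bf 41} (1940) pp 809--824

[{\bf Z}] V. A. Zalgaller, {\it Isometric imbedding of polyhedra\/} (in
Russian), Dokl. Akad. Nauk SSSR {\bf 123} (1958) pp 599--601

\end{document}
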